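\documentclass[11pt]{article}

\usepackage{times, amsmath, amssymb, fullpage}

\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill{$\rule{6pt}{6pt}$}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\qed\medskip}

\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\coAM}{\mathrm{coAM}}
\newcommand{\AMTIME}{\mathrm{AMTIME}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\cG}{{\cal G}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{A lower bound on knowledge complexity via substates and
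repeated conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if a language has an interactive proof with statistical
{\em knowledge complexity} $k$ and constant error, then the language and
its complement have two-message Arthur--Merlin proofs running in time
$2^{O(k^2(k+\log n))}$. The given proof may use private coins and
polynomially many rounds. Earlier bounds needed the error to be
exponentially small in $k$. It follows that satisfiability has knowledge
complexity $n^{\Omega(1)}$, unless unsatisfiability has subexponential
time Arthur--Merlin proofs. This answers a question of Goldreich, Vadhan
and Wigderson~\cite{GVW}.

We obtain a nearly optimal prover from the simulator by conditioning on
acceptance $O(k)$ times. Every distribution on the way is kept a
{\em substate} of the simulator's distribution. As in the message
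compression argument of Jain, Radhakrishnan and Sen~\cite{JRS03},
samples from this one distribution can then serve for all the others.
\end{abstract}

\section{Introduction}
In an {\em interactive proof} for a language $L$, an all-powerful prover
talks to a randomised polynomial time verifier about an input $x$ of
length $n$. If $x \in L$, the verifier should accept with probability at
least $c$, the {\em completeness}. If $x \notin L$, no prover should make
it accept with probability more than $s$, the {\em soundness}. The proof
is statistical zero knowledge if, for $x \in L$, an efficient
{\em simulator} can reproduce the distribution of the verifier's view.
{\em Knowledge complexity}~\cite{GMR,GP} measures how far a proof is from
this ideal. Roughly, it is at most $k$ if the simulator succeeds with the
help of $k$ bits from an oracle, or equivalently, if a $2^{-k}$ fraction
of its coin tosses produces the right distribution. All notions of
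knowledge in this paper are statistical.

How much knowledge must be released in order to prove that a formula is
satisfiable? A satisfying assignment takes at most $n$ bits. In the other
direction, the main result is due to Petrank and Tardos.

\paragraph{Theorem (\cite{PT})}
A language that has an interactive proof with knowledge complexity
$O(\log n)$ and negligible error is in $\AM \cap \coAM$.

\bigskip

The proof needs the error to be much smaller than $2^{-k}$. It turns the
simulator into a prover, and shows that for $x \in L$ this prover
convinces the verifier with probability about $2^{-k}$ or more. Such a
bound is useful only if the soundness is smaller still. Repetition does
not help: $t$ repetitions reduce the error to $2^{-\Theta(t)}$, but they
raise the knowledge to $tk$. Thus the theorem says nothing about a proof
with error $1/3$ that releases ten bits, or about a proof with negligible
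error that releases $\log^2 n$ bits. Goldreich, Vadhan and
Wigderson~\cite{GVW} asked for evidence that $\NP$ has no proofs of low,
say logarithmic, knowledge complexity $k$ when the error may exceed
$2^{-k}$. As far as we know, the question has remained open. We answer
it by the following theorem.

\paragraph{Theorem:}
If $L$ has an interactive proof with knowledge complexity $k \geq 1$ and
constant completeness and soundness $c > s$, then $L$ and its complement
are in $\AMTIME(2^{O(k^2(k+\log n))})$.

\bigskip

\noindent The proof has three parts, which we first describe informally.
Let $P$ be the distribution of the real conversation and $M$ that of the
simulator's output. Knowledge complexity $k$ means that
$2^{-k}P \leq M$, up to a small error. In the language of~\cite{JRS03},
$P$ is a {\em substate} of $M$.

In the first part we improve the prover obtained from the simulator. We
run it against the verifier, condition the conversation on acceptance, and
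treat the resulting distribution as a new simulator. Then we repeat.
Whenever the current prover does noticeably worse than the honest one,
this step brings the simulator closer, in relative entropy, to the
accepting part of $P$. The relative entropy starts at about $k$. So after
$O(k)$ steps we have a prover that is almost as convincing as the honest
one, however many rounds the protocol has.

In the second part we estimate how often these provers succeed. Running
them message by message would take polynomially many adaptive steps, which
is too many for a short Arthur--Merlin game. Here we use the main idea of
Jain, Radhakrishnan and Sen~\cite{JRS03}: by rejection sampling, one pool
of $2^{O(k)}\,\mathrm{poly}(n)$ samples from $M$ can stand in for every
distribution that is at most $2^{O(k)}M$. We truncate the distributions of
the first part so that they all have this property, and show that the
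truncation costs almost nothing. A step of conditioning then needs one
layer of samples, each sample being a whole conversation. The estimate is
read off a tree of samples of depth $O(k)$.

In the third part Merlin supplies this tree. Every sample in it is
distributed like a fresh run of the simulator, and this lets Arthur check
that Merlin has been nearly honest.

\subsection{Previous results}
Knowledge complexity was introduced by Goldwasser, Micali and
Rackoff~\cite{GMR}, and its standard definitions are due to Goldreich and
Petrank~\cite{GP}. Fortnow~\cite{For} and Aiello and H{\aa}stad~\cite{AH}
placed statistical zero knowledge in $\AM \cap \coAM$. The prover built
from the simulator comes from their work. Goldreich, Ostrovsky and
Petrank~\cite{GOP} placed logarithmic knowledge complexity in
$\mathrm{BPP}^{\NP}$, for negligible error. Besides the theorem above,
Petrank and Tardos~\cite{PT} proved an upper bound of $\AM^{\NP}$ for
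larger $k$, provided the error is negligible and below $2^{-3k}$. Sahai
and Vadhan~\cite{SV} treated the more restrictive `hint' measure, where the
help given to the simulator depends on the input alone. Constant error was
handled by Goldreich and H{\aa}stad~\cite{GH} and in~\cite{GVW} under a
stronger hypothesis, that the prover {\em sends} few bits.

Several of our tools have earlier sources. Conditioning a strategy on
success is the expectation-maximisation step that Dayan and
Hinton~\cite{DH} used in reinforcement learning. Our analysis of it follows
the relative entropy arguments of Arimoto~\cite{Ari} and Csisz\'ar and
Tusn\'ady~\cite{CT}. Sampled game trees appear in~\cite{GH}. Our
Arthur--Merlin game combines the hashing of Goldwasser and
Sipser~\cite{GS} with the idea of checking one-sided claims against a known
average~\cite{FF,BT}. Haitner, Mahmoody and Xiao~\cite{HMX} used these
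ideas to certify recursive sampling of constant depth. We need growing
depth, and we give a direct proof for the case that arises here.

\subsection{Our results}
We allow the simulator an error $\delta$ that need not be small (see
Definition~\ref{def:kc}). The usual notions of knowledge complexity are
special cases. Below, $c$, $s$ and $\delta$ are constants, and $k = k(n)$
is a positive integer, polynomially bounded and computable in polynomial
time.

\begin{result}[Upper bound for low knowledge]
Let $c - \delta > s$. Suppose $L$ has an interactive proof with
completeness $c$, soundness $s$, and knowledge complexity $k$ with
simulation error $\delta$. Then both $L$ and its complement
\begin{enumerate}
\item[(a)] have public coin proofs with $O(k)$ messages, in which the
verifier runs in time $2^{O(k(k+\log n))}$;
\item[(b)] are in $\AMTIME(2^{O(k^2(k+\log n))})$.
\end{enumerate}
\end{result}

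\begin{result}[Bounded knowledge]
If $k = O(1)$ and $c - \delta > s$, then $L \in \AM \cap \coAM$. In
contrast, when $c - \delta = s$, every language in $\NP$ has such a proof,
even with $k=0$.
\end{result}

\begin{result}[Lower bound for satisfiability]
Consider proofs for $\SAT$ with $c - \delta > s$.
\begin{enumerate}
\item[(a)] If one of them has knowledge complexity $\polylog(n)$, then
$\coNP \subseteq \AMTIME(2^{\polylog(n)})$.
\item[(b)] If $\overline{\SAT} \notin \AMTIME(2^{n^a})$ for some $a > 0$,
then none of them has knowledge complexity $O(n^b)$ with $b < a/3$.
\end{enumerate}
\end{result}

\paragraph{Remark:}
For $k = O(\log n)$ our running time is quasipolynomial. So we remove the
restriction on the error from the theorem of~\cite{PT}, and go well beyond
logarithmic knowledge, but we do not recover its polynomial running time.

\subsection{Organisation of the rest of the paper}
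Section~\ref{sec:prelim} collects definitions and standard facts.
Sections~\ref{sec:cond}, \ref{sec:tree} and~\ref{sec:am} contain the three
parts of the argument. We put them together in Section~\ref{sec:main}, and
list some questions in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Information theoretic background}
Logarithms are to base $2$, and $H$ denotes Shannon entropy. For functions
on a finite set, $P \leq Q$ is meant pointwise. For a non-negative function
$Q$ on $\{0,1\}^R$ and a string $u$ of length at most $R$, we write $Q(u)$
for the total weight of the strings that begin with $u$. We put
$Q(b \mid u) \defeq Q(ub)/Q(u)$. The first $i$ bits of $t$ are denoted by
$t_{\leq i}$, and the first $i-1$ bits by $t_{<i}$.

The {\em relative entropy} of probability distributions $G$ and $Q$ is
$S(G \| Q) \defeq \sum_t G(t) \log \frac{G(t)}{Q(t)}$. It is non-negative,
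and it is at most $\log \lambda$ if $G \leq \lambda Q$.

\begin{fact}[Chain rule]
\label{fact:chain}
For distributions $G, Q$ on $\{0,1\}^R$,
\[
S(G \| Q) = \sum_{i=1}^R \E_{t \sim G}
   \left[ S\big(G(\cdot \mid t_{<i}) \,\|\, Q(\cdot \mid t_{<i})\big) \right].
\]
\end{fact}

\begin{fact}[Substate theorem~\cite{JRS02,JRS03}]
\label{fact:substate}
If $S(P \| M) \leq a$ and $0 < \delta \leq 1$, then the set
$\{t : P(t) \leq 2^{(a+1)/\delta} M(t)\}$ has probability at least
$1-\delta$ under $P$.
\end{fact}

\subsection{Tail bounds and hashing}
Chebyshev's inequality will be enough for our purposes.

\begin{fact}
\label{fact:cheb}
The average of $N$ independent, identically distributed random variables
with values in $[0,b]$ differs from its mean by more than $\alpha$ with
probability at most $b^2/(4N\alpha^2)$.
\end{fact}

\begin{fact}
\label{fact:hash}
Let $F \subseteq \{0,1\}^m$ be non-empty, and let
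$g: \{0,1\}^m \rightarrow \{0,1\}^e$ be a random affine map over
$\mathrm{GF}(2)$. Put $X \defeq F \cap g^{-1}(0)$ and
$\mu \defeq 2^{-e}|F|$. Then:
\begin{enumerate}
\item[(a)] $|X|$ has mean $\mu$ and variance at most $\mu$.
\item[(b)] Let $y$ be a uniformly random element of $X$, or any element of
$F$ if $X$ is empty. The distribution of $y$, averaged over $g$, is within
$\ell_1$-distance $1/\sqrt{\mu}$ of the uniform distribution on $F$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) follows from pairwise independence. For (b), note that
$1/|F| = \Pr[z \in X]/\mu$ for each $z \in F$. Hence the distance is at most
\[
\Pr[X = \emptyset] +
\E \sum_{z \in X} \left| \frac{1}{|X|} - \frac{1}{\mu} \right|
= \E \left| 1 - \frac{|X|}{\mu} \right| \leq \frac{1}{\sqrt{\mu}}.
\]
\end{proof}

\subsection{Knowledge complexity background}
Fix an interactive proof and an input $x$. By padding, we assume that the
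lengths of all messages depend only on $n$. The verifier tosses $\rho$
coins. We let it announce them after the last message, which changes
neither completeness nor soundness. Its view is then a {\em transcript}
$t \in \{0,1\}^R$, where $R$ is polynomial in $n$. Let
$A \subseteq \{1,\ldots,R\}$ be the set of positions written by the prover.
A transcript is {\em valid} if the verifier's bits in it agree with the
announced coins and the prover's bits. Put $\Acc(t) \defeq 1$ if $t$ is
valid and accepting, and $\Acc(t) \defeq 0$ otherwise.

A {\em strategy} $\pi$ gives a distribution $\pi(\cdot \mid t_{<i})$ for the
next bit at each position $i \in A$. Played against the verifier, it
produces only valid transcripts, with probabilities
\begin{equation}
\label{eq:strategy}
P_\pi(t) = 2^{-\rho} \prod_{i \in A} \pi(t_i \mid t_{<i}).
\end{equation}
We write $P$ for the distribution produced by the honest prover. A
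{\em simulator} is a randomised polynomial time algorithm that on input $x$
outputs a string in $\{0,1\}^R$. We write $M$ for its output distribution.

\begin{definition}[Knowledge complexity]
\label{def:kc}
An interactive proof for $L$ has {\em knowledge complexity $k$ with
simulation error $\delta$} if there is a simulator such that, for all
$x \in L$,
\[
\sum_t \min\{P(t),\, 2^k M(t)\} \geq 1 - \delta.
\]
\end{definition}

Only the honest verifier's view has to be simulated, and nothing is
required of the simulator when $x \notin L$. The definition includes the
following cases.

\begin{proposition}
\label{prop:cases}
\mbox{}
\begin{enumerate}
\item[(a)] Suppose a polynomial time machine reads at most $k$ bits from an
oracle and gives an output with probability at least $1/2$. Suppose its
output, conditioned on being given, is within statistical distance $\delta$
of $P$. (This is the oracle definition of~\cite{GP}, where $\delta$ is
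negligible.) Then the knowledge complexity is $k+1$ with simulation error
$\delta$.
\item[(b)] Suppose some simulator has $S(P \| M) \leq a$ for all $x \in L$.
Then for each $\delta \in (0,1]$ the knowledge complexity is
$\lceil (a+1)/\delta \rceil$ with simulation error $\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), let $\wt{P}$ be the conditional output distribution, and replace
the oracle's answers by coin tosses. These agree with the oracle with
probability at least $2^{-k}$, whatever the machine's own coins are. So
$\wt{P} \leq 2^{k+1}M$, and $\sum_t \min\{P(t),\wt{P}(t)\} \geq 1-\delta$.
Part (b) follows from Fact~\ref{fact:substate}.
\end{proof}

\subsection{Arthur--Merlin background}
In a public coin proof the verifier, Arthur, sends only his coin tosses to
the prover, Merlin. The class $\AMTIME(\theta)$ consists of the languages
with a two-message public coin proof of error $1/3$ in which Arthur runs in
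time $O(\theta)$.

\begin{fact}[Speedup~\cite{BM}; see also~\cite{GVW}]
\label{fact:speedup}
A language that has a public coin proof of error $1/3$, with $r$ messages
and verifier time $\theta \geq n$, is in $\AMTIME(\theta^{O(r)})$.
\end{fact}

\begin{fact}[Entropy lower bounds~\cite{PT,GSV}]
\label{fact:entropy}
There is a public coin protocol with a constant number of messages that
has the following property. Its input is a circuit $D$, a rational $h$ and
a parameter $\eta > 0$, and Arthur runs in time polynomial in the input
length and $1/\eta$. Let $Y$ be the output of $D$ on a uniform string. If
$H(Y) \geq h$, Merlin can make Arthur accept with probability at least
$1-\eta$. If $H(Y) \leq h - \eta$, Arthur accepts with probability at most
$\eta$ for every Merlin.
\end{fact}
This is the statement that the problem Entropy Approximation is in $\AM$,
applied to $O(1/\eta)$ independent copies of $D$ and repeated in parallel.

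\section{Repeated conditioning}
\label{sec:cond}
A non-negative function $Q$ on $\{0,1\}^R$ defines a strategy: after seeing
$t_{<i}$, choose the next bit according to $Q(\cdot \mid t_{<i})$, or
arbitrarily if $Q(t_{<i}) = 0$. Let $Q^\sharp$ be the distribution of the
transcript when this strategy plays the verifier. Multiplying $Q$ by a
positive constant does not change $Q^\sharp$.

Our plan is to alternate two operations: pass from $Q$ to $Q^\sharp$, and
condition on acceptance. We measure progress by the relative entropy of a
fixed distribution $G$ with respect to $Q$. One should think of $G$ as $P$
conditioned on acceptance. The first operation then costs at most
$\log(1/c)$, and the second gains $\log(1/a)$, where $a$ is the probability
that $Q^\sharp$ is accepted. The next lemma accounts for the cost.

\begin{lemma}
\label{lem:onestep}
Let $G$ and $Q$ be probability distributions with $pG \leq P$, where $p>0$,
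and with $S(G \| Q) < \infty$. Then
$S(G \| Q^\sharp) \leq S(G \| Q) + \log (1/p)$.
\end{lemma}
\begin{proof}
Since $pG \leq P$, every transcript in the support of $G$ is valid. So
by~(\ref{eq:strategy}), for every strategy $\pi$,
\[
S(G \| P_\pi) = S(G \| G^\sharp) + \sum_{i \in A} \E_{t \sim G}
   \left[ S\big(G(\cdot \mid t_{<i}) \,\|\, \pi(\cdot \mid t_{<i})\big)\right].
\]
Take $\pi$ to be the honest strategy. The terms of the sum are
non-negative, so $S(G \| G^\sharp) \leq S(G \| P) \leq \log(1/p)$. Now take
$\pi$ to be the strategy defined by $Q$. By Fact~\ref{fact:chain}, the sum
is at most $S(G \| Q)$.
\end{proof}

We represent a distribution by a weight function $w$ on the support of $M$,
and we cut the weights off at a level $B$. For a positive $w$, define
\[
(\Gamma w)(t) \defeq \Acc(t) \cdot
   \min\left\{B,\ \frac{(wM)^\sharp(t)}{M(t)}\right\}.
\]
Thus $(\Gamma w)M$ is the accepting part of $(wM)^\sharp$, trimmed to lie
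below $BM$. The trimming does little harm as long as $G$ lies well below
$BM$. We also allow $\Gamma$ to be applied only approximately.

\begin{theorem}[Repeated conditioning]
\label{thm:cond}
Let $0 < \gamma < 1/2$ and $p > 0$. Let $G$ be a probability distribution
on valid accepting transcripts with $pG \leq P$ and $G \leq \gamma B M$.
Let $w_0 \equiv 1$, and let $w_1, \ldots, w_T$ be positive functions on the
support of $M$ with $w_{j+1} \geq (1-\gamma)\,\Gamma w_j$ for
$0 \leq j < T$. Then
\[
\frac{1}{T} \sum_{j=1}^T \E_M[w_j] \geq p\,(1-2\gamma)\,(\gamma B)^{-1/T}.
\]
\end{theorem}
\begin{proof}
Put $Z_j \defeq \E_M[w_j]$, $Q_j \defeq w_jM/Z_j$ and
$D_j \defeq S(G \| Q_j)$. Each $D_j$ is finite, and
$D_0 \leq \log(\gamma B)$. On the support of $G$ we have $\Acc = 1$ and
$BM \geq G/\gamma$. Therefore, on this support,
\[
w_{j+1}M \geq (1-\gamma) \min\{G/\gamma,\ Q_j^\sharp\}
\geq (1-\gamma)\, \frac{Q_j^\sharp}{1 + \gamma Q_j^\sharp/G}.
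\]
By concavity of the logarithm,
$\E_G \log(1 + \gamma Q_j^\sharp/G) \leq \log(1+\gamma)$. Hence
\[
D_{j+1} = \E_G \log \frac{Z_{j+1}\, G}{w_{j+1}M}
\leq \log Z_{j+1} + S(G \| Q_j^\sharp) + \log\frac{1+\gamma}{1-\gamma}.
\]
Now use Lemma~\ref{lem:onestep} and the inequality
$\frac{1-\gamma}{1+\gamma} \geq 1-2\gamma$. We get
\[
D_{j+1} \leq D_j + \log Z_{j+1} - \log\big(p(1-2\gamma)\big).
\]
Sum this over $j$ and use $D_T \geq 0$. It follows that the geometric mean
of $Z_1, \ldots, Z_T$ is at least $p(1-2\gamma)(\gamma B)^{-1/T}$. The
arithmetic mean is no smaller.
\end{proof}

\section{A tree of samples}
\label{sec:tree}
From now on we assume the hypotheses of Result~1. By weakening them
slightly, we may take $c$, $s$ and $\delta$ to be rational. Put
\[
\gamma \defeq \frac{c-\delta-s}{20}, \qquad
B \defeq \frac{2^k}{\gamma^2}, \qquad
T \defeq \left\lceil \frac{\log(\gamma B)}{\gamma} \right\rceil, \qquad
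N \defeq \left\lceil \frac{256 R^3 B^3}{\gamma^5} \right\rceil .
\]
Note that $T = O(k)$ and $N = 2^{O(k + \log n)}$.

Let $C: \{0,1\}^m \rightarrow \{0,1\}^R$ be the circuit that maps the
simulator's coins to its output on input $x$. For $z \in \{0,1\}^m$ and
$0 \leq i \leq R$, define
\[
F_i(z) \defeq \{z' : C(z')_{\leq i} = C(z)_{\leq i}\}, \qquad
\phi_i(z) \defeq |F_i(z)|.
\]
Given a positive weight function $w$, let $W_i(z)$ be the average of
$w(C(z'))$ over $z' \in F_i(z)$. If $t = C(z)$, then
$(wM)(t_{\leq i}) = 2^{-m}\phi_i(z) W_i(z)$ and $M(t) = 2^{-m}\phi_R(z)$.
So~(\ref{eq:strategy}) gives
\begin{equation}
\label{eq:gamma}
(\Gamma w)(t) = \Acc(t) \cdot \min\left\{ B,\
   \frac{2^{m-\rho}}{\phi_R(z)} \prod_{i \in A}
   \frac{\phi_i(z)\, W_i(z)}{\phi_{i-1}(z)\, W_{i-1}(z)} \right\}.
\end{equation}

Suppose the weights lie in $[\gamma, 2B]$. Keeping a sample $t \sim M$ with
probability $w(t)/2B$ is then rejection sampling for the distribution
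proportional to $wM$. The number $W_i(z)/2B$ is the rate at which samples
are kept once their first $i$ bits are fixed. This rate is at least
$\gamma/2B$, so a small pool of samples determines it accurately. We shall
average the weights directly instead of tossing the coins. The weights of
the samples are themselves estimated in the same way, which leads to a
tree.

\begin{definition}[Random tree]
Take the tree of depth $T$ in which each internal node has $N$ children of
{\em type} $i$ for every $i \in \{0,\ldots,R\}$. A {\em random tree} is the
following labelling of its nodes. The root gets a uniform label from
$\{0,1\}^m$. A child of type $i$ of a node with label $z$ gets an
independent uniform label from $F_i(z)$.
\end{definition}

Each label in a random tree, taken by itself, is uniform on $\{0,1\}^m$.
The number of nodes is $\tau = 2^{O(k(k+\log n))}$.

Let $z_v$ denote the label of node $v$. We define numbers $\wh{w}_j(v)$ for
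every node $v$ of depth at most $T-j$. Put $\wh{w}_0(v) \defeq 1$. To get
$\wh{w}_{j+1}(v)$, evaluate the right side of~(\ref{eq:gamma}) at $z = z_v$,
with each $W_i(z)$ replaced by the average $\wh{W}_i$ of $\wh{w}_j$ over the
children of $v$ of type $i$, and then add $\gamma$. All these numbers lie in
$[\gamma, B+\gamma] \subseteq [\gamma, 2B]$. Finally, put
\[
\Phi \defeq \frac{1}{T} \sum_{j=1}^T \wh{w}_j(\mathrm{root}).
\]

\begin{lemma}
\label{lem:gap}
For a random tree, $\E[\Phi] \geq s + 17\gamma$ if $x \in L$, and
$\E[\Phi] \leq s + 2\gamma$ if $x \notin L$.
\end{lemma}
\begin{proof}
Given $z_v$, the distribution of $\wh{w}_j(v)$ depends only on $j$ and
$C(z_v)$. Let $w_j(t)$ be its expectation when $C(z_v) = t$. Then
$w_0 \equiv 1$, $w_j \geq \gamma$ and
$\E[\Phi] = \frac{1}{T}\sum_{j=1}^T \E_M[w_j]$. We compare $w_{j+1}$ with
$\Gamma w_j$.

Fix $z_v = z$, and let $W_i$ be the averages of $w_j$ that appear
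in~(\ref{eq:gamma}). Then $\wh{W}_i$ is an average of $N$ independent,
identically distributed variables in $[0,2B]$ with mean $W_i \geq \gamma$.
Put $\alpha \defeq \gamma/(8R)$. By Fact~\ref{fact:cheb}, we have
$|\wh{W}_i - W_i| \leq \alpha W_i$ for all $i$, except with probability
\[
\frac{(R+1)B^2}{N\alpha^2\gamma^2} \leq \frac{\gamma}{2B}.
\]
When these inequalities hold, the product in~(\ref{eq:gamma}) changes by a
factor between $(1-\alpha)^{2R}$ and $(1-\alpha)^{-2R}$. This factor lies in
$[1-\gamma/2,\ 1+\gamma/2]$. Taking expectations, we obtain
\begin{equation}
\label{eq:sandwich}
(1-\gamma)\,\Gamma w_j \ \leq\ w_{j+1} \ \leq\
   (1+\gamma/2)\,\Gamma w_j + 3\gamma/2 .
\end{equation}

Suppose $x \notin L$. Then $\E_M[\Gamma w_j]$ is at most the probability
that the strategy defined by $w_jM$ is accepted, and this is at most $s$.
By~(\ref{eq:sandwich}), $\E_M[w_{j+1}] \leq s + 2\gamma$ for every $j$.

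Suppose $x \in L$. Let $p$ be the total weight of the function
$\Acc \cdot \min\{P, 2^kM\}$, and let $G$ be this function divided by $p$.
By completeness and Definition~\ref{def:kc},
$p \geq c - \delta = s + 20\gamma$. Thus $pG \leq P$ and
$G \leq 2^kM/\gamma = \gamma BM$. By the choice of $T$, we have
$(\gamma B)^{-1/T} \geq 2^{-\gamma} \geq 1-\gamma$. Now
Theorem~\ref{thm:cond} and~(\ref{eq:sandwich}) give
$\E[\Phi] \geq p(1-2\gamma)(1-\gamma) \geq p - 3\gamma \geq s + 17\gamma$.
\end{proof}

Arthur will know the sizes $\phi_i(z_v)$ only approximately. The next lemma
says how much precision he needs.

\begin{lemma}
\label{lem:stable}
Let $\zeta \defeq \gamma/(2B(5R)^T)$. Suppose that, in computing $\Phi$, we
replace each $\phi_i(z_v)$ by a positive number $\wt{\phi}_i(v)$ with
$|\log \wt{\phi}_i(v) - \log \phi_i(z_v)| \leq \zeta$. Then $\Phi$ changes
by at most $\gamma$.
\end{lemma}
\begin{proof}
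Let $\epsilon_j$ be the largest change in $\log \wh{w}_j(v)$ over all $v$.
Averaging, taking the minimum with $B$ and adding $\gamma$ do not increase
a multiplicative error. So $\epsilon_0 = 0$ and
$\epsilon_{j+1} \leq (2R+1)\zeta + 2R\epsilon_j$. By induction,
$\epsilon_j \leq (5R)^j \zeta \leq \gamma/2B$. Since $2^y - 1 \leq y$ for
$y \in [0,1]$ and $\Phi \leq 2B$, the lemma follows.
\end{proof}

\section{Certifying random trees}
\label{sec:am}
Arthur cannot sample from the sets $F_i(z)$ or count them, so he asks
Merlin. Hashing prevents Merlin from overstating the size of a set. It also
gives Arthur a nearly uniform element, provided the size has not been
understated. To detect understatement, we use the fact that the labels
ought to be uniform. The average of $\log \phi_i(z_v)$ over many trees
should therefore be close to
\[
h_i \defeq \E_z[\log \phi_i(z)] = m - H(C(z)_{\leq i}),
\qquad z \mbox{ uniform in } \{0,1\}^m,
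\]
and Fact~\ref{fact:entropy} certifies an upper bound on $h_i$. Labels that
Merlin has corrupted at one level give him some room to cheat at the next.
The point of the proof is that the corrupted fraction grows by a factor of
only $m+1$ per level.

\begin{theorem}[Certified trees]
\label{thm:am}
Let $0 < \xi, \zeta \leq 1$. There is a public coin protocol with $O(T)$
messages, in which Arthur runs in time polynomial in $|C|$, $\tau$,
$(m+1)^T$, $1/\xi$ and $1/\zeta$. At its end Arthur either aborts or holds
$K \geq 100/\xi^2$ labelled trees, together with integers
$\wt{\phi}_i(v) \in [1,2^m]$ for all internal nodes $v$ and all $i$. It has
the following properties.
\begin{enumerate}
\item[(a)] For some Merlin, Arthur aborts with probability at most $1/10$.
\item[(b)] For every Merlin, the execution can be coupled with $K$
independent random trees so that, with probability at least $9/10$, either
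Arthur aborts or at least $(1-\xi)K$ of his trees are {\em faithful}. Here
a tree is faithful if it has the same labels as the corresponding random
tree, and $|\log \wt{\phi}_i(v) - \log \phi_i(z_v)| \leq \zeta$ for all its
internal nodes $v$ and all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Define $\eta$, $K$, $U$ and $\Lambda$ by
\[
\frac{1}{\eta} \defeq
 \left\lceil \frac{280\,(m+1)^T \tau (R+2)}{\xi\zeta} \right\rceil, \qquad
K \defeq \frac{T(R+1)m^2}{\eta^3}, \qquad U \defeq K\tau, \qquad
\Lambda \defeq \frac{2U^2}{\eta^3}.
\]
There are $U$ nodes in all. Averages over the nodes of a given depth are
taken over all $K$ trees.

\paragraph{The protocol.}
For each $i$, Merlin sends a multiple $\wt{h}_i \in [0,m+1]$ of $\eta$. He
proves that $H(C(z)_{\leq i}) \geq m - \wt{h}_i$ using
Fact~\ref{fact:entropy} with parameter $\eta/(R+1)$. Arthur picks the labels
of the $K$ roots uniformly. Then the following steps are carried out for
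$d = 0, \ldots, T-1$. Arthur aborts as soon as a check fails.
\begin{enumerate}
\item[1.] Merlin sends $\wt{\phi}_i(v)$ for all $i$ and all nodes $v$ of
depth $d$. Arthur checks, for each $i$, that the average of
$\log \wt{\phi}_i(v)$ over these nodes is at least $\wt{h}_i - 2\eta$.
\item[2.] For each child $u$ of type $i$ of such a node $v$, put
\[
e_u \defeq \max\{0, \lfloor \log(\wt{\phi}_i(v)/\Lambda) \rfloor\}, \qquad
\nu_u \defeq 2^{-e_u}\wt{\phi}_i(v).
\]
Arthur sends an independent random affine map
$g_u: \{0,1\}^m \rightarrow \{0,1\}^{e_u}$.
\item[3.] Merlin sends a list of exactly $\lceil (1-\eta)\nu_u \rceil$
distinct elements of $X_u \defeq F_i(z_v) \cap g_u^{-1}(0)$. Arthur checks
the list, and lets $z_u$ be a uniformly random element of it.
\end{enumerate}
The check in step~1 amounts to comparing two integers. We have
$\nu_u < 2\Lambda$, and $\nu_u \geq \Lambda$ if $e_u > 0$. So the running
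time and the number of messages are as claimed. (A uniform choice from a
list can be made from coin tosses with exponentially small error, which we
ignore.) For the analysis, put $\mu_u \defeq 2^{-e_u}\phi_i(z_v)$.

\paragraph{Proof of (b).}
Fix Merlin. Along with the execution, we define a {\em shadow} label $y_v$
for every node. At the roots, $y_v = z_v$. Let $u$ be a child of type $i$ of
$v$. Call $u$ {\em tied} if Arthur reaches step~2 for $u$, $z_v = y_v$, and
either $e_u = 0$ or $\mu_u \geq \Lambda/2$. If $u$ is tied, draw $y_u$
uniformly from $X_u$, taking any element of $F_i(z_v)$ if $X_u$ is empty.
Otherwise draw $y_u$ uniformly from $F_i(y_v)$. The draws are independent,
and Merlin does not see them.

In step~3, if $u$ is tied and $y_u$ is in Merlin's list, we let
$z_u = y_u$. Otherwise $z_u$ is a fresh uniform element of the list. Given
the maps and the lists, the $z_u$ are then independent and uniform in their
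lists. So we have not changed the distribution of the execution.

Condition on everything up to the end of step~1 at depth $d$. The shadow
labels at depth $d+1$ are then independent. By Fact~\ref{fact:hash}(b),
each is within $\ell_1$-distance $\sqrt{2/\Lambda}$ of uniform on the
appropriate set $F_i(y_v)$. Hence the shadow labelling is within distance
$U\sqrt{2/\Lambda} \leq \eta$ of $K$ independent random trees. We couple the
two so that they are equal except with probability $\eta$.

We set aside three unlikely events.
\begin{enumerate}
\item[(i)] Merlin passes the entropy proofs although
$\wt{h}_i \leq h_i - \eta$ for some $i$. This has probability at most
$\eta$.
\item[(ii)] For some $i$ and some $d < T$, the average of
$\log \phi_i(y_v)$ at depth $d$ differs from $h_i$ by more than $\eta$. For
random trees this average is the mean of $K$ independent, identically
distributed variables in $[0,m]$ with expectation $h_i$. By
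Fact~\ref{fact:cheb} and the coupling, the event has probability at most
$2\eta$.
\item[(iii)] Some $u$ has
$\big| |X_u| - \mu_u \big| > \eta \max\{\mu_u, \nu_u\}$. This cannot happen
for $u$ if $e_u = 0$. Otherwise, by Fact~\ref{fact:hash}(a), it happens for
$u$ with probability at most $1/(\eta^2\Lambda)$. The total probability is
at most $\eta$.
\end{enumerate}
Let $\cG_d$ be the event that Arthur passes all checks up to and including
step~3 at depth $d$, that (i) does not occur, that (ii) does not occur at
depths up to $d$, and that (iii) does not occur for the maps sent so far.
These events decrease with $d$. Whether $\cG_d$ holds is determined before
the labels and shadow labels of depth $d+1$ are drawn.

Suppose $\cG_d$ holds, and let $u$ be a child of type $i$ of a node $v$ of
depth $d$. Merlin's list shows that $|X_u| \geq (1-\eta)\nu_u$. Since (iii)
does not occur, $\mu_u \geq (1-2\eta)\nu_u$. Therefore
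\begin{equation}
\label{eq:nooverstate}
\log \wt{\phi}_i(v) \leq \log \phi_i(z_v) + 4\eta,
\end{equation}
and $u$ is tied whenever $z_v = y_v$. Also
$|X_u| \leq (1+\eta)\max\{\mu_u,\nu_u\}$. So the list contains at least a
fraction $(1-2\eta)\min\{1, \wt{\phi}_i(v)/\phi_i(z_v)\}$ of $X_u$. Recall
that $1 - y \leq \log(1/y)$ for $0 < y \leq 1$. If $z_v = y_v$, the
conditional probability that $z_u \neq y_u$ is thus at most
\begin{equation}
\label{eq:mismatch}
2\eta + |\log \phi_i(z_v) - \log \wt{\phi}_i(v)|.
\end{equation}

Let $b_d$ be the fraction of nodes of depth $d$ with $z_v \neq y_v$. Let
$r_d$ be the average of $|\log \phi_i(z_v) - \log \wt{\phi}_i(v)|$ over all
$i$ and all nodes of depth $d$. On $\cG_d$, for each $i$, the average of
$\log \phi_i(z_v)$ at depth $d$ is at most $h_i + \eta + m b_d$. The average
of $\log \wt{\phi}_i(v)$ is at least $h_i - 3\eta$. So the differences
$\log \phi_i(z_v) - \log \wt{\phi}_i(v)$ have average at most
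$m b_d + 4\eta$. By~(\ref{eq:nooverstate}), each of them is at least
$-4\eta$. It follows that on $\cG_d$,
\begin{equation}
\label{eq:claims}
r_d \leq m b_d + 12\eta.
\end{equation}

Put $\beta_0 \defeq 0$ and
$\beta_{d+1} \defeq \E[\mathbf{1}_{\cG_d}\, b_{d+1}]$.
By~(\ref{eq:mismatch}) and~(\ref{eq:claims}),
\[
\beta_{d+1} \leq \E[\mathbf{1}_{\cG_d}(b_d + 2\eta + r_d)]
   \leq (m+1)\beta_d + 14\eta.
\]
Hence $\beta_d \leq 14\eta((m+1)^d - 1)/m$. All the $\beta_d$, and
by~(\ref{eq:claims}) all the numbers $\E[\mathbf{1}_{\cG_d}\, r_d]$, are
therefore at most $\kappa \defeq 14\eta(m+1)^T$.

Now count only outcomes in $\cG_{T-1}$. The expected number of nodes with
$z_v \neq y_v$ is at most $\kappa U$. The expected number of sizes whose
logarithm is wrong by more than $\zeta$ is at most $\kappa(R+1)U/\zeta$. So
the expected fraction of trees with either defect is at most
$\kappa\tau(R+2)/\zeta \leq \xi/20$. By Markov's inequality, the probability
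that $\cG_{T-1}$ holds and this fraction exceeds $\xi$ is at most $1/20$.
Adding the probabilities of (i)--(iii) and of the failure of the coupling
gives $1/20 + 5\eta < 1/10$. This proves (b).

\paragraph{Proof of (a).}
Merlin chooses $\wt{h}_i \in [h_i, h_i+\eta]$ and reports all sizes
correctly, so that $\mu_u = \nu_u$. In step~3 he sends a uniformly random
subset of $X_u$ of the required size. He can do so unless (iii) occurs.
Each $z_u$ is then uniform in $X_u$. Hence, until Arthur aborts, the labels
evolve exactly like shadow labels in which every node is tied. The estimate
for (ii) shows that, except with probability $2\eta$, all the averages in
step~1 are at least $h_i - \eta \geq \wt{h}_i - 2\eta$. The entropy proofs
fail with probability at most $\eta$. In all, Arthur aborts with probability
at most $4\eta < 1/10$.
\end{proof}

\section{Bounds on knowledge complexity}
\label{sec:main}

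\begin{theorem}[Upper bound for low knowledge]
\label{thm:main}
Let $c - \delta > s$. Suppose $L$ has an interactive proof with
completeness $c$, soundness $s$, and knowledge complexity $k \geq 1$ with
simulation error $\delta$. Then $L$ and its complement have public coin
proofs with $O(k)$ messages and verifier time $2^{O(k(k+\log n))}$. Both are
in $\AMTIME(2^{O(k^2(k+\log n))})$.
\end{theorem}
\begin{proof}
Run the protocol of Theorem~\ref{thm:am} with $\xi \defeq \gamma/2B$ and
with $\zeta$ as in Lemma~\ref{lem:stable}. If Arthur does not abort, he
computes $\Phi$ for each of his trees, using the sizes that Merlin reported.
Let $\overline{\Phi}$ be the average of these values. Exact rational
arithmetic suffices, since the lengths of the numbers grow by a factor of
$O(RN)$ per level. The total time is $2^{O(k(k+\log n))}$.

The value computed for any tree lies in $[0,2B]$. By
Lemma~\ref{lem:stable}, the value for a faithful tree is within $\gamma$ of
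the value for the corresponding random tree. Suppose at least $(1-\xi)K$
trees are faithful. Then $\overline{\Phi}$ is within
$\gamma + 2B\xi = 2\gamma$ of the average of $\Phi$ over the $K$ random
trees. By Fact~\ref{fact:cheb}, the latter average is within $\gamma$ of
$\E[\Phi]$, except with probability $B^2/(K\gamma^2) \leq 1/100$. So, for
every Merlin,
\[
\Pr\left[\mbox{Arthur does not abort and }
   |\overline{\Phi} - \E[\Phi]| > 3\gamma \right] \leq 0.11 .
\]

In the proof for $L$, Arthur accepts if he does not abort and
$\overline{\Phi} > s + 10\gamma$. In the proof for the complement, he
accepts if he does not abort and $\overline{\Phi} < s + 10\gamma$. By
Lemma~\ref{lem:gap} and Theorem~\ref{thm:am}(a), both proofs have
completeness at least $0.79$ and soundness at most $0.11$. The last
statement follows from Fact~\ref{fact:speedup}.
\end{proof}

\begin{corollary}[Bounded knowledge]
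If $k = O(1)$ and $c - \delta > s$, then $L \in \AM \cap \coAM$. If
$c - \delta = s$, every language in $\NP$ has a proof with these parameters
and $k = 0$.
\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{thm:main} for constant $k$. For the
second, the verifier accepts outright with probability $s$, and asks for a
witness and checks it with probability $\delta$. Otherwise it rejects. The
simulator is perfect except when a witness is requested.
\end{proof}

\begin{corollary}[Lower bound for satisfiability]
Consider proofs for $\SAT$ with $c - \delta > s$. If one has knowledge
complexity $\polylog(n)$, then $\coNP \subseteq \AMTIME(2^{\polylog(n)})$.
If one has knowledge complexity $O(n^b)$, then
$\overline{\SAT} \in \AMTIME(2^{n^a})$ for every $a > 3b$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $L = \SAT$, and recall that
$\overline{\SAT}$ is complete for $\coNP$.
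\end{proof}

\paragraph{Remarks:}
\ \\
1.\ By Proposition~\ref{prop:cases}(a), these results hold for the knowledge
complexity of~\cite{GP} whenever $c > s$. This gives the theorem stated in
the introduction.\\
2.\ By Proposition~\ref{prop:cases}(b) with $\delta = (c-s)/2$, they also
hold if we assume only that $S(P \| M) \leq k$.\\
3.\ The first corollary includes the case $k = 0$. Thus statistical zero
knowledge with any constant errors satisfying $(1-c) + s + \delta < 1$ is
contained in $\AM \cap \coAM$, for any polynomial number of rounds.\\
4.\ All the arguments apply without change to promise problems.

\section{Conclusion and open problems}
\label{sec:concl}
We have seen that a simulator which is wrong by a factor of $2^k$ can be
repaired by $O(k)$ steps of conditioning, and that Arthur and Merlin can
carry out the repair using samples from the simulator alone. As a
consequence, if unsatisfiability has no Arthur--Merlin proofs running in
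time $2^{n^a}$, for some $a>0$, then the knowledge complexity of $\SAT$ is
$n^{\Theta(1)}$, even for constant error.

Two questions remain. The first is whether logarithmic knowledge
complexity with constant error is contained in $\AM \cap \coAM$, or even in
statistical zero knowledge. Our tree has depth $\Theta(k)$ and polynomial
branching, so a polynomial bound seems to need a further idea. The second
concerns the exponent. If $\overline{\SAT}$ needs Arthur--Merlin time
$2^{\Omega(n)}$ on formulas with $n$ variables and $O(n)$ clauses,
Theorem~\ref{thm:main} gives a lower bound of order $n^{1/3}$ on the
knowledge needed to prove satisfiability. Is the truth linear?

\end{document}
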